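# Distribution of local density of states in the hyperbolic supersymmetric σ-model: exact log-normal and log-cube asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tails of the distribution $P(\rho)$ of the local density of states (LDOS) in an open metallic sample are determined rigorously for the lattice σ-model with target space $H^{2|2}$. No saddle-point approximation is made, and the estimates are uniform in the sample size. In 2D the log-normal law is proved with its exact coefficient throughout the weak-localization regime. For $d\ge3$, $-\ln P(\rho)$ is of order $W|\ln\rho|^d$ at every sufficiently large coupling $W$. The coefficient, which the diffusive theory leaves open, is obtained for $W\to\infty$ from an explicit variational problem.

## 1. Introduction

Even a good metal occasionally traps an electron, and such events give slowly decaying tails to the distribution of the normalized LDOS. Altshuler, Kravtsov and Lerner [1] obtained a log-normal tail in 2D by the renormalization group. Mirlin [2], using the method of Refs. [3,4], derived the tails from a saddle point of Efetov's σ-model:
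$$\ln P\simeq-\frac{\pi^2\nu D\ln^2\rho}{\ln(L/l_*)}\quad(2\mathrm D),\qquad \ln P\simeq-\mathrm{const}\,|\ln\rho|^3\quad(3\mathrm D).$$
Here $\nu$ is the mean density of states, $D$ the diffusion constant, $L$ the sample size and $l_*$ a short-distance cutoff.

Only the quasi-1D version of this calculation could be checked against an exact solution. In higher dimensions the fluctuations around the saddle point were not controlled. The 3D constant was also left undetermined, because it comes from a core where the gradient expansion fails. Later studies of microscopic potentials [5,6] (see the review [7]) showed the importance of short scales, but they too rest on optimal-fluctuation estimates.

We settle both questions for Zirnbauer's $H^{2|2}$ model [8,9], a simplified version of Efetov's model with the same non-compact saddle-point equation. Disertori, Spencer and Zirnbauer [9] proved that it has a metallic phase in 3D, by bounding moments of order up to $W^{1/8}$. Uniform integrability in this phase was shown in Ref. [10]. For $d\ge4$, all moments are finite above a slab critical point [11]. To our knowledge, the form of the tail has not been established for any $d\ge2$.

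A *network* is a finite connected graph with weights $W_e>0$ and a root $\delta$. Parallel edges are allowed. In horospherical coordinates the model reduces to a real field $t$, with $t_\delta=0$ and distribution
$$d\mu=\exp\Big\{-\sum_eW_e(\cosh\nabla_et-1)\Big\}\sqrt{\mathcal D(t)}\prod_{x\ne\delta}\frac{e^{-t_x}dt_x}{\sqrt{2\pi}},\qquad
\mathcal D=\sum_{\substack{\text{spanning}\\ \text{trees}}}\ \prod_{uv}W_{uv}e^{t_u+t_v}.\tag{1}$$
The sample is $\Omega_L=\{x\in\mathbb Z^d:|x|_\infty<L\}$ with $W_e=W$. All outside sites are merged into the root, which represents ideal leads. We put $\psi_x=e^{t_x}$. As in Efetov's model [12], this exponential plays the role of the LDOS, so $\rho=\psi_0$. In lattice units $W=\pi\nu D$.

Write $T=|\ln\rho|$, so that both tails are covered. In 2D we prove
$$-\ln P(\rho)=(1+o(1))\,\frac{\pi W\,T^2}{\ln(L/T)}\qquad\text{as}\quad T\to\infty,\ \ \frac LT\to\infty,\ \ \frac{\ln(L/T)}W\to0.\tag{2}$$
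For $d\ge3$ there are positive constants $W_0,c,C$, depending only on $d$, such that
$$c\,WT^d\le-\ln P(\rho)\le C\,WT^d\qquad\text{for all}\quad W\ge W_0,\ \ 2\le T\le L.\tag{3}$$
Moreover, as $W$, $T$ and $L/T$ tend to infinity at arbitrary relative rates,
$$-\ln P(\rho)=(1+o(1))\,\kappa_d\,WT^d,\tag{4}$$
$$\kappa_d=\inf\Big\{\int_{\mathbb R^d}\sum_{i=1}^d(\cosh\partial_i\varphi-1)\,dx:\ \varphi\in C_c^\infty(\mathbb R^d),\ \varphi(0)=1\Big\}.\tag{5}$$

The proofs use three published facts, valid on every network.

**(A) Normalization** [9,13]. The measure (1) has total mass one.

**(B) Reduction to two terminals** ([14], Lemma 5). Fix $x\neq\delta$, and let $\tilde\psi$ be the field of the network in which $x$ is merged with $\delta$. Let $\lambda$ be the effective conductance between $x$ and $\delta$ in the original graph with conductances $W_{uv}\tilde\psi_u\tilde\psi_v$. (This is the Schur complement of Ref. [14] after a ground-state transformation.) Then the density of $\psi_x$ is the average over $\lambda$ of
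$$\Big(\frac{\lambda}{2\pi\psi^3}\Big)^{1/2}\exp\Big\{-\frac\lambda2\big(\psi+\psi^{-1}-2\big)\Big\}.\tag{6}$$
In particular $\langle\rho\rangle=1$ and $P(1/\rho)=\rho^3P(\rho)$, which is the symmetry used in Ref. [2].

**(C) Monotonicity** (Poudevigne [15]). If $f$ is convex and $a_x\ge0$, then $\langle f(\sum_xa_x\psi_x)\rangle$ does not increase when weights are increased.

Section 2 shows that the tail is at least as heavy as the saddle point predicts. Sections 3 and 4 prove the converse, which is the main task. Below, $c$ and $C$ denote positive constants depending only on $d$.

## 2. Lower bound on the tail from the saddle-point configuration

Let $P_t$ be the density of $t_0$, and put $F(T)=\mathrm{Prob}(t_0\le-T)$. By (6), $P_t$ decreases on $(0,\infty)$ and $P_t(-s)=e^sP_t(s)$. Hence, for $1\le T<T'$,
$$e^{-T'}\,[F(T)-F(T')]\le P_t(T)\le F(T-1).\tag{7}$$
We shall prove (2)–(4) with $F(T)$ in place of $P(\rho)$, and the first inequality in (3) for all $T\ge1$ and all $L$. These bounds give $F(T')\le F(T)/2$ when $T'$ is a large fixed multiple of $T$. Equation (7) then transfers them to $P(\rho)$, since factors $e^{O(T)}$ are negligible.

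For a set $E$ of edges let $I_E(t)=\sum_{e\in E}(\cosh\nabla_et-1)$. We omit the subscript when $E$ contains all edges. Multiplying the weights on $E$ by $\varepsilon\in(0,1)$ reduces $\mathcal D$ by at most a factor $\varepsilon^{|E|}$. Fact (A) therefore gives, as in Ref. [9],
$$\big\langle e^{(1-\varepsilon)WI_E(t)}\big\rangle\le\varepsilon^{-|E|/2}.\tag{8}$$
Taking one edge and $\varepsilon\to1$ yields $\langle\cosh\nabla_et-1\rangle\le1/2W$. By the Schwarz inequality, $\langle e^{|\nabla_et|}\rangle\le1+2W^{-1/2}$ for $W\ge1$.

We now shift the field, adapting the deformation argument of Refs. [16,17]. Let $\phi$ vanish outside $\Omega_L$, with $\phi_0=T+s$, and let $\mu_\phi$ be the law of $t-\phi$. Write the density (1) as $e^{-S}$. The relative entropy of $\mu_\phi$ with respect to $\mu$ is $\langle S(t-\phi)-S(t)\rangle$.

The function $\ln\mathcal D$ is convex, and $\langle\nabla S\rangle=0$ by integration by parts. With $a=\nabla_et$ and $b=\nabla_e\phi$, the entropy is thus at most
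$$W\sum_e\big\langle\cosh(a-b)-\cosh a+b\sinh a\big\rangle\le W\sum_e\langle e^{|a|}\rangle(\cosh b-1),$$
where we used $|\sinh b-b|\le\cosh b-1$.

The entropy is also at least $\mu_\phi(t_0\le-T)\ln[1/F(T)]-\ln2$. Since $\langle\psi_0\rangle=1$, we have $\mu_\phi(t_0\le-T)=\mu(t_0\le s)\ge1-e^{-s}$. Consequently
$$-\ln F(T)\le\frac{(1+2W^{-1/2})\,W I(\phi)+\ln2}{1-e^{-s}}.\tag{9}$$

Three choices of $\phi$ give the upper bounds on $-\ln F$.

* For (2), take $s=\sqrt T$. Let $\phi$ be constant for $|x|\le T$, proportional to $\ln(L/|x|)$ for $T\le|x|\le L$, and zero beyond. Its gradient tends to zero uniformly, so $I(\phi)=(1+o(1))\pi T^2/\ln(L/T)$.
* For (3), take $\phi=(T+1)(1-|x|_\infty/T)_+$. Then $I(\phi)\le CT^d$.
* For (4), take $\phi=T'\varphi(x/T')$, with $T'=T+\sqrt T$ and $\varphi$ nearly optimal in (5).

## 3. Moments of the LDOS in a quasi-1D sample: exact inequalities

For an integer $p\ge1$ define
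$$\Phi_{xy}(p)=\ln\langle\psi_x^{-p}\rangle\qquad\text{with the root placed at }y.$$
We show that this quantity behaves like an electrical resistance.

Two remarks extend (C). First, Eq. (1) factorizes at a cut vertex, so the field increments on its two sides are independent. Attaching dangling trees therefore changes nothing, and (C) applies to subnetworks with fewer vertices. Second, as $W_{uv}\to\infty$, the measure (1) converges to that of the network with $u$ and $v$ merged. This follows by rescaling $t_u-t_v$ and using (A). By Fatou's lemma, merging vertices cannot increase the average in (C) when $f\ge0$. Such comparisons of different graphs were used in Ref. [18].

Let networks $1,\dots,m$ be drawn on a given network, with total weight at most $W_e$ on each edge $e$. Then
$$\Phi_{x_0x_m}(p)\le\sum_k\Phi^{(k)}_{x_{k-1}x_k}(p),\tag{10}$$
$$\ln\Big\langle\Big(\frac1m\sum_k\psi_{x_k}\Big)^{-mp}\Big\rangle\le\sum_k\Phi^{(k)}_{x_k\delta}(p).\tag{11}$$
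To prove this, take disjoint copies of the $m$ networks. For (10), join them in series at the $x_k$. For (11), join them at the root only, and bound the arithmetic mean from below by the geometric mean. Independence proves both inequalities for the joined network. The given network is recovered by merging vertices and increasing weights.

The moments of the density (6) are
$$\sum_{j=0}^p\frac{(p+j)!}{j!\,(p-j)!}\,(2\lambda)^{-j}.$$
The ratio $(p+j)!/(p-j)!$ is at most $[p(p+1)]^j$, and also at most $(2p)^jp!/(p-j)!$. For a single edge $\lambda=W_e$, and the second bound gives
$$\Phi(p)\le p\ln(1+p/W_e).\tag{12}$$

In general, the first bound gives $\Phi_{xy}(p)\le\frac12p(p+1)\|\lambda^{-1}\|_p$. For any unit flow $\theta$ from $x$ to $y$, Thomson's principle states that
$$\lambda^{-1}\le\sum_{uv}\frac{\theta_{uv}^2}{W_{uv}\tilde\psi_u\tilde\psi_v}.$$
Flows were used in a similar way in Ref. [9]. Merging $x$ with $y$ lowers moments, so $\ln\langle\tilde\psi_u^{-2p}\rangle\le\Phi_{uy}(2p)$. The Minkowski and Schwarz inequalities now give
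$$\Phi_{xy}(p)\le\frac{p(p+1)}2\,\mathcal E(\theta)\,\exp\Big\{\frac1p\max_u\Phi_{uy}(2p)\Big\},\qquad\mathcal E(\theta)=\sum_e\frac{\theta_e^2}{W_e}.\tag{13}$$
This estimate doubles the order of the moment, while (11) with two disjoint routes halves it. Together they close an induction.

A *chain* is a sequence of disjoint dyadic cubes $Q_1,\dots,Q_n\subset\mathbb Z^d$, with sides $w_i$. Consecutive cubes must be adjacent, and their sides may differ by at most a factor 2. The edges inside the cubes and between consecutive cubes have weight $W$. For $w$ a power of 2, put
$$r=\sum_iw_i^{2-d},\qquad g(w)=\sum_{1\le2^j\le w}2^{j(2-d)}.$$
Thus $r/W$ is the classical resistance of the wire, and $g/W$ is that of a point contact. We have $g\le2$ for $d\ge3$, and $g=1+\log_2w$ for $d=2$.

**Chain inequality.** *For $d\ge2$ there are constants $K$ and $c_0$ with the following property. If all $w_i\le w$ and $g(w)\le c_0W/p$, then any two sites of the chain satisfy*
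$$\Phi_{xy}(p)\le Kp^2\,\frac{r+g(w)}W.\tag{14}$$

*Proof.* By (11), applied to $p$ copies with weight $W/p$, it suffices to treat $p=1$.

First we note that any two sites $x,y$ are joined by a unit flow with
$$\mathcal E(\theta)\le C_1\,[r+g(w)]/W.\tag{15}$$
Indeed, take two nested or adjacent dyadic cubes with sides comparable to $s$. The uniform distribution on one can be moved to that on the other, one coordinate at a time, with $|\theta_e|\le Cs^{1-d}$. Do this up through the dyadic cubes containing $x$, then along the chain, then down to $y$. The contributions of nested cubes to an edge form a geometric series, so a cube of side $s$ adds at most $Cs^{2-d}/W$ to the energy.

We prove (14) by induction on $w$. For $w=1$ it follows from (10) and (12). Let $w\ge2$, and write $g=g(w)$.

*Step 1: two routes.* Fix distinct sites $u,y$. Call a dyadic cube in $Q_i$ admissible if it is a single site, or if its side $s$ satisfies both $s\le w_i/4$ and $s\le\mathrm{dist}_\infty(\text{cube},\{u,y\})$. The maximal admissible cubes, called pieces, partition the chain, and $\{u\}$ and $\{y\}$ are pieces. The partition has three properties.

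(i) Sides of neighbouring pieces differ by at most a factor 2. Suppose a piece of side $s$ in $Q_i$ had a neighbour of side at least $4s$. Then $w_i\ge8s$, and its dyadic parent would be at distance at least $2s$ from $\{u,y\}$. The parent would be admissible, a contradiction.

(ii) The sum of $s^{2-d}$ over all pieces is at most $C(r+g)$. Each $Q_i$ has at most $4^d$ pieces with $s\ge w_i/4$. Every other piece lies within distance $4s$ of $\{u,y\}$, so there are at most $C$ of these for each $s$.

(iii) Removing one piece with $s\ge2$ leaves the chain connected. Its complement in $Q_i$ is connected. It cannot cover a contact face with $Q_{i\pm1}$, because that face has side at least $w_i/2$.

By (iii) and Menger's theorem, there are two self-avoiding paths of pieces from $u$ to $y$ that share only single-site pieces. By (i), each path is a chain with sides at most $w/2$. The only edges they can share are edges between two single-site pieces.

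Give every such edge weight $W/2$ in each route, and cut the route at these edges. Each cut edge contributes at most $2/W$, by (12). Each remaining subchain contains a single site, hence cubes of all sizes up to its largest. Its $g$ is therefore at most its $r$. The induction hypothesis, (10) and (ii) bound $\Phi(1)$ for each route by $CK(r+g)/W$, provided $K\ge1$. By (11),
$$\Phi_{uy}(2)\le C_2K\,(r+g)/W.\tag{16}$$

*Step 2: short chains.* Set $K=6C_1+1$ and $c_0=\ln2/(3C_2K)$. If $r\le2g$, Eqs. (13), (15) and (16) give
$$\Phi_{xy}(1)\le\frac{3C_1g}W\,e^{3C_2Kg/W}\le\frac{6C_1g}W.$$

*Step 3: long chains.* Each cube adds at most $1\le g$ to $r$. So any chain splits into at most $1+r/g$ consecutive subchains, each with $r\le2g$. Join them by single edges and apply (10):
$$\Phi_{xy}(1)\le\Big(1+\frac rg\Big)\frac{(6C_1+1)\,g}W=K\,\frac{r+g}W.\qquad\square$$

## 4. Asymptotic behavior of the LDOS distribution in 2D and 3D samples: upper bound on the tail

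We divide the sample into radial wires. Identify the site $x$ with the cell $x+[0,1)^d$, and let $o$ be the centre of the cell of $0$. For $R$ a power of 2, put $B_R=\{-R,\dots,R-1\}^d$. Tile $B_R$ by single sites, and each shell $B_{2^{j+1}R}\setminus B_{2^jR}$, $j\ge0$, by dyadic cubes of side $2^j$.

Any self-avoiding path of adjacent tiles is a chain. A generic ray from $o$ crosses such a path, with at most $CR$ tiles of each size. Wires may extend beyond $\Omega_L$, since merging their outer sites with the root only lowers the moments.

### Two dimensions

Put $\Lambda=\ln(L/T)$. Fix a small $\varepsilon$, the integer $p=\lceil1/\varepsilon\rceil$, and a large constant $A=A(\varepsilon)$. Choose $R\in[AT,2AT)$, and set
$$n=\Big\lfloor\frac{2\pi WT}{\Lambda Rp}\Big\rfloor,\qquad W_1=\frac Wn.$$
In the limit (2), $n\to\infty$ and $Ap\Lambda/2\pi\le W_1\le Ap\Lambda$. We claim that the sample with coupling $W_1$ satisfies
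$$\Phi_{0\delta}(Rp)\le(1+C\varepsilon)\,\frac{(Rp)^2\Lambda}{4\pi W_1}.\tag{17}$$

Assume this for the moment. Equation (11) with $n$ copies shows that the original sample has $\Phi_{0\delta}(q)\le(1+C\varepsilon)q^2\Lambda/4\pi W$, where $q=nRp=(1+o(1))2\pi WT/\Lambda$. Chebyshev's inequality then gives
$$-\ln F(T)\ge qT-\Phi_{0\delta}(q)\ge(1-C\varepsilon)\,\pi WT^2/\Lambda.$$
Since $\varepsilon$ is arbitrary, this completes the proof of (2).

To prove (17), let $\gamma_\alpha$ be the lattice path of cells crossed by the ray from $o$ in direction $\alpha$, stopped on leaving $\Omega_L$. The *level* $|x|_\infty$ never decreases along it. The level of an edge is that of its initial site.

Let $\omega(e)$ be the fraction of directions for which $e\in\gamma_\alpha$. An edge parallel to axis $i$ at position $x$ has $\omega(e)=|x_i|/(2\pi|x|^2)+O(|x|^{-2})$. Therefore
$$\sum_{R\le\text{level}<L}\omega(e)^2=\frac{\ln(L/R)}{2\pi}+O(1).\tag{18}$$

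Divide the directions into $R$ equal arcs. Let $\omega_k(e)$ be the corresponding fraction within arc $k$, so that $\sum_k\omega_k=R\omega$. Pick a generic direction $\alpha_k$ in each arc. Wire $k$ consists of an inner path followed by blocks in series.

*The inner path* is $\gamma_{\alpha_k}$ up to its first visit to level $R$. An edge of level $\ell$ is used by at most $CR/(\ell+1)$ of these paths. Giving it weight $\varepsilon W_1(\ell+1)/(CR)$ in each path uses at most $\varepsilon W_1$ in total. A path has at most three edges per level. By (10) and (12), its contribution to $\Phi(p)$ is at most
$$3p\sum_{\ell=1}^R\ln\Big(1+\frac{CpR}{\varepsilon W_1\ell}\Big)\le\frac{Cp^2R\ln(A\Lambda)}{\varepsilon W_1}=o\Big(\frac{p^2R\Lambda}{W_1}\Big).\tag{19}$$

*The blocks* lie between the levels $\ell_i=\lceil R\exp(i\Lambda/\varepsilon^2R)\rceil$, the last level being replaced by $L$. Each wire has at most $2\varepsilon^2R$ blocks. The terminals of block $(k,i)$ are the first sites of $\gamma_{\alpha_k}$ at levels $\ell_{i-1}$ and $\ell_i$. The block has two kinds of edges, regarded as parallel.

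* *Transport edges* are the edges with level in $[\ell_{i-1},\ell_i)$ and $\omega_k(e)>0$. They have weight $(1-2\varepsilon)W_1\,\omega_k(e)/[R\,\omega(e)]$.
* *Auxiliary edges* have weight $W'=\varepsilon W_1/C$. They are all the edges within and between the tiles that touch the part of sector $k$ with $\ell_{i-1}-\frac12\le|z-o|_\infty\le\ell_i-\frac12$.

A sector is $O(1)$ tiles wide, and each tile belongs to a bounded number of blocks. The auxiliary edges therefore use at most $\varepsilon W_1$, and the total weight on any lattice edge is at most $W_1$.

The tiles of a block are connected, and there are at most $C\Lambda/\varepsilon^2$ of them. Their sides satisfy $g\le C\Lambda$. For large $A$, the chain inequality applies to the auxiliary edges at order $2p$. For any sites $u,y$ of the block it gives
$$\frac1p\,\Phi_{uy}(2p)\le\frac{Cp\Lambda}{\varepsilon^2W'}\le\frac C{\varepsilon^3A}\le\varepsilon.$$
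The exponential in (13) is thus at most $e^\varepsilon$.

On the transport edges take the flow $\omega_k$. It carries unit current from the entry sites of the paths $\gamma_\alpha$, with $\alpha$ in arc $k$, to their exit sites. Each of these sites is joined to the corresponding terminal by a chain of $O(1)$ tiles. By (15) and convexity, the flow can be completed along auxiliary edges with extra energy at most $C\Lambda/W'$. Summing over all blocks and using (18), we get
$$\sum_{k,i}\mathcal E_{k,i}\le\frac{R^2\sum_e\omega(e)^2}{(1-2\varepsilon)W_1}+2\varepsilon^2R^2\,\frac{C\Lambda}{\varepsilon W_1}\le(1+C\varepsilon)\frac{R^2\Lambda}{2\pi W_1}.\tag{20}$$
Now apply (13) to each block, (10) along each wire, and (11) to the $R$ wires. Since $p+1\le(1+\varepsilon)p$, Eqs. (19) and (20) give (17).

### Three and more dimensions

Let $T\ge1$, $R\ge T$ and $0<\varepsilon\le\frac12$, with $L$ arbitrary. Call a site *low* if $t_x\le-\varepsilon T$. We first show that it is very unlikely for most of $B_R$ to be low.

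The cube $B_R$ consists of $2m=(2R)^{d-1}$ lines parallel to the first axis. Choose sites $x_1,\dots,x_m$ on different lines. Wire $k$ runs from $x_k$ along its line to the face of $B_R$. It then follows the tiles crossed by a generic ray from $o$ through its exit cell, until it leaves $\Omega_L$.

Each wire is a chain with $r\le CR$. The central projection of a tile onto that face has bounded diameter, so each tile belongs to at most $C$ wires. We may therefore give every wire weight $W/C$. For integers $p\le cW$, Eqs. (11) and (14) yield
$$\mathrm{Prob}(\text{all }x_k\text{ are low})\le\exp\{-mp\,\varepsilon T+Cmp^2R/W\}.$$
Take $p=\lfloor c\varepsilon WT/R\rfloor$ with $c$ small. This is at least 1 if $W\ge CR/\varepsilon T$, and the probability is then at most $\exp(-c\varepsilon^2WT^2R^{d-2})$.

If more than half of $B_R$ is low, at least $m$ lines contain a low site. There are at most $(2R+1)^{2m}\le e^{CR^d}$ ways to choose the $x_k$, which bounds the probability of this case.

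In the opposite case, $t_0\le-T$ forces a large action inside $B_R$. Let $J_R(h)$ be the minimum of $I_{B_R}(f)$ over functions $f\ge0$ with $f_0\ge h$ that vanish on at least half of $B_R$. The function $f=(-t-\varepsilon T)_+$ qualifies with $h=(1-\varepsilon)T$, and $I_{B_R}(f)\le I_{B_R}(t)$. Using (8), we obtain
$$F(T)\le e^{-c\varepsilon^2WT^2R^{d-2}+CR^d}+e^{-(1-\varepsilon)WJ_R((1-\varepsilon)T)+CR^d\ln(1/\varepsilon)}.\tag{21}$$

To prove (3), use $|s|^{2d}\le(2d)!\,(\cosh s-1)$ and the discrete Morrey inequality. They give $h^{2d}\le CR^dJ_R(h)$. With $\varepsilon=\frac12$ and $R\in[T,2T)$, Eq. (21) becomes $F(T)\le2e^{-cWT^d+CT^d}$. This is the required bound for $W\ge W_0$.

To prove (4), we need the sharp estimate
$$\liminf_{h\to\infty,\ R/h\to\infty}h^{-d}J_R(h)\ge\kappa_d.\tag{22}$$
Suppose that a sequence of admissible functions $f_n$, with $h_n\to\infty$ and $R_n/h_n\to\infty$, has action at most $\kappa'h_n^d$. Interpolate $f_n$ multilinearly, and put $\varphi_n(x)=f_n(h_nx)/h_n$. Each $\partial_i\varphi_n$ is a convex combination of lattice gradients in direction $i$. Hence the integral in (5), taken over the rescaled cube, is at most $\kappa'$.

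It follows that $\nabla\varphi_n$ is bounded in $L^2$ and $L^{2d}$. Since $f_n$ vanishes on half of the cube, the Sobolev–Poincaré inequality bounds $\varphi_n$ in $L^{2d/(d-2)}$. By Morrey's inequality, a subsequence converges locally uniformly to a Hölder function $\varphi$ with $\varphi(0)\ge1$. This function tends to zero at infinity, being uniformly continuous and in $L^{2d/(d-2)}$. By convexity its action is at most $\kappa'$.

For small $\eta>0$, mollify $(\varphi-\eta)_+$. The result lies in $C_c^\infty$, has value at least $1-2\eta$ at the origin, and has no larger action. The rescaling $\varphi\to s\varphi(x/s)$ multiplies the action by $s^d$. Therefore $\kappa_d(1-2\eta)^d\le\kappa'$, which proves (22).

Finally, fix $\varepsilon$ and take $R\in[AT,2AT)$. Choose $A$ so large that $c\varepsilon^2A^{d-2}\ge\kappa_d$, and that $J_R((1-\varepsilon)T)\ge(1-\varepsilon)^{d+1}\kappa_dT^d$ for large $T$. As $W\to\infty$, the terms proportional to $R^d$ in (21) are negligible, and
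$$-\ln F(T)\ge(1-o(1))(1-\varepsilon)^{d+2}\kappa_dWT^d.$$
Letting $\varepsilon\to0$ completes the proof of (4).

## 5. Discussion and conclusion

With $W=\pi\nu D$, Eq. (2) is the 2D formula of Ref. [2]. For the $H^{2|2}$ model it is now proved for all samples with $\ln L\ll W$ and $1\ll|\ln\rho|\ll L$. It also confirms that the short-distance cutoff grows as $|\ln\rho|$, to logarithmic accuracy.

In 3D, Eqs. (4) and (5) supply the missing coefficient. It can be bracketed explicitly. The integrand of (5) lies between $3[\cosh(|\nabla\varphi|/\sqrt3)-1]$ and $\cosh|\nabla\varphi|-1$. For the latter, the minimizer is radial and obeys $|x|^2\sinh|\nabla\varphi|=b^{-2}$, where
$$b=\int_0^\infty\operatorname{arsinh}(s^{-2})\,ds=\frac{\Gamma(1/4)^2}{2\sqrt\pi}.$$
The derivative of the minimal action with respect to $\varphi(0)$ is the flux $4\pi/b^2$, so the action is $4\pi/3b^2$. Rescaling gives the other bound:
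$$0.175<\frac{16\pi^2}{3\sqrt3\,\Gamma(1/4)^4}\le\kappa_3\le\frac{16\pi^2}{3\,\Gamma(1/4)^4}<0.305.$$

The bound $F(T)\le e^{-cWT^d}$ holds for all $T\ge1$ and all $L$. Together with $\langle\rho^q\rangle=\langle\rho^{1-q}\rangle$, it gives
$$\ln\langle\rho^q\rangle\le C\,q^{d/(d-1)}\,W^{-1/(d-1)}\qquad(d\ge3,\ q\ge W\ge W_0).$$
Thus moments of every order are bounded uniformly in the volume at one fixed coupling, including in 3D, with an explicit growth rate.

The results have definite limits. They are proved for the $H^{2|2}$ model, and not for Efetov's full model, for which we have no analogue of (B) and (C). The constant $\kappa_d$ belongs to the nearest-neighbour lattice action. It need not describe a microscopic potential, where traps of the kind studied in Refs. [5,6] can intervene. At fixed $W$ we have the two-sided bound (3), but we have not shown that $T^{-d}\ln P(\rho)$ converges.

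## References

1. B. L. Altshuler, V. E. Kravtsov and I. V. Lerner, in *Mesoscopic Phenomena in Solids* (North-Holland, 1991).
2. A. D. Mirlin, Phys. Rev. B **53**, 1186 (1996); cond-mat/9507082.
3. B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B **51**, 5480 (1995).
4. V. I. Fal'ko and K. B. Efetov, Phys. Rev. B **52**, 17413 (1995).
5. I. E. Smolyarenko and B. L. Altshuler, Phys. Rev. B **55**, 10451 (1997).
6. V. M. Apalkov, M. E. Raikh and B. Shapiro, Phys. Rev. Lett. **89**, 016802 (2002).
7. A. D. Mirlin, Phys. Rep. **326**, 259 (2000).
8. M. R. Zirnbauer, Commun. Math. Phys. **141**, 503 (1991).
9. M. Disertori, T. Spencer and M. R. Zirnbauer, Commun. Math. Phys. **300**, 435 (2010).
10. V. Rapenne, arXiv:2207.12683.
11. Q. Berger, A. Legrand, R. Poudevigne and C. Sabot, arXiv:2503.10209.
12. I. A. Gruzberg, A. D. Mirlin and M. R. Zirnbauer, Phys. Rev. B **87**, 125144 (2013).
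13. C. Sabot and P. Tarrès, J. Eur. Math. Soc. **17**, 2353 (2015).
14. C. Sabot and X. Zeng, J. Amer. Math. Soc. **32**, 311 (2019).
15. R. Poudevigne-Auboiron, *Monotonicity and phase transition for the VRJP and the ERRW*, J. Eur. Math. Soc. **26**, 789 (2024).
16. C. Sabot, arXiv:1907.07949.
17. G. Kozma and R. Peled, arXiv:1911.08579.
18. M. Disertori, F. Merkl and S. W. W. Rolles, arXiv:2305.07359.
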